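\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\fr{\operatorname{fr}}
\DeclareMathOperator*{\holim}{holim}

\title[Counting points and finite type]{Counting points shows that embedding calculus invariants have finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Budney, Conant, Koytcheff and Sinha: the components of the $n$th Goodwillie--Weiss approximation to the space of classical long knots form an abelian group, and the resulting knot invariant is additive, unchanged by $C_n$-moves, and of type $n-1$. We describe a point of the approximation as a curve which depends on $n$ weighted points and need only be embedded at those of full weight. Inverses then come from convexity, commutativity from sliding a small knot along a large one, and the vanishing of $n$-fold commutators of pure braids from a count of points. An argument of Stanford, given in full, converts this vanishing into finite type.
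\end{abstract}

\maketitle

\section{Introduction}

This paper relates the Goodwillie--Weiss tower to Vassiliev invariants by way of pure braids. Its method is an old one, namely to prove that two things commute by sliding one past the other. We use it once to show that the components of the tower form a commutative monoid, and once to show that iterated commutators of braids vanish in the tower.

Our goal is the main theorem of Budney, Conant, Koytcheff and Sinha \cite{BCKS}. Let $T_n$ be the $n$th stage of the tower for framed long knots in $\R^3$, and let $ev_n$ be the canonical map to it from the knot space. The theorem says that $\pi_0T_n$ is an abelian group, that $\pi_0(ev_n)$ takes connected sums to sums, and that $\pi_0(ev_n)$ is invariant under $C_n$-moves and of type $n-1$. We prove all of this, for every $n\geq 1$, as Theorem~\ref{Main}, and deduce the unframed version. The calculation of the $E^2$-term in \cite{BCKS} is a separate result, which we do not address.

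There are two main predecessors. The first is \cite{BCKS} itself. There the product is built on two models made from compactified configuration spaces, which must then be compared. Inverses are found by induction on the tower, using loop structures on its layers and the higher Blakers--Massey theorem. Finite type is deduced from clasper invariance through Habiro's universality theorem \cite{Habiro}.

The second is the work of Kosanovi\'c \cite{Kosanovic}, in part joint with Shi and Teichner. It reproves invariance, in any oriented $3$-manifold, by turning capped grope cobordisms into paths in the tower. It takes the group structure, and the passage from gropes and claspers to finite type, from the literature. Other approaches to the multiplication go through double deloopings \cite{Turchin,BW}, discussed in \cite[Section 1.1]{Kosanovic}, or through the cactus action of Koytcheff and Zhang \cite{KZ}. These give more structure than we do, using considerably more machinery.

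Our proof is simpler in three respects. First, it works with ordinary smooth curves subject to an open condition, so it needs no compactifications, cosimplicial spaces or operads. Second, it shows directly that multiplication by any element is a weak equivalence, so the layers of the tower and their connectivity never appear. Third, it needs neither gropes nor clasper calculus. The geometric step is that $n$ points cannot all lie in a slab while one of them lies outside it, and invariance under $C_n$-moves comes last, as an easy consequence of finite type. Beyond the description of $T_n$ by punctured knots, we use only classical extension theorems, formal properties of homotopy limits, and basic braid theory, including Alexander's theorem for singular knots.

Section~\ref{Configurations} introduces weighted configurations, and Section~\ref{Models} uses them to model $T_n$. Section~\ref{Multiplication} establishes the abelian group structure. Section~\ref{Braids} treats commutators of pure braids, and Section~\ref{FiniteType} completes the proof.

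\subsection{Acknowledgments}
Several ideas below are borrowed. The punctured knot model is Goodwillie's, and the pigeonhole argument behind it is basic to Weiss's calculus \cite{Weiss}. Our model is in the spirit of the mapping space descriptions of the tower in \cite{GKW,Sinha}. Proposition~\ref{Commutative} adapts the usual proof of Schubert's theorem that connected sum is commutative, in the form with composition of thickened knots used by Budney \cite{Budney}; that idea also underlies \cite{BCKS}. Proposition~\ref{Stanford} and the method of its proof are Stanford's \cite{Stanford}. Lemma~\ref{Moves} is the standard argument by $n$-equivalence in the sense of Goussarov and Ohyama.

\tableofcontents

\section{Weighted configuration spaces}\label{Configurations}

\subsection{Basic definition}
Fix $n,m\geq1$. Let $L=\R\times\{z_1,\dots,z_m\}\subset\R\times\R^2$, where $z_k=(k-1,0)$. Knots are the case $m=1$. We call the first coordinate the \emph{height}. For a compact interval $J$ with interior $J^\circ$, let $L_J$, $L_J^\circ$ and $\partial L_J$ be the parts of $L$ with heights in $J$, $J^\circ$ and $\partial J$. Put $I=[0,1]$.

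\begin{definition}
A \emph{weighted configuration} is a function $X\colon L\to[0,1]$ whose support consists of at most $n$ points, all in $L_J^\circ$. We write $W_J$, or $W^n_J$, for the set of these, and put
\[
\la X\ra=X^{-1}(1)\cup\partial L_J .
\]
The distance between two weighted configurations is the Hausdorff distance between their \emph{combs}
\[
\{(x,y)\in L_J\times\R : 0\leq y\leq X(x)\operatorname{dist}(x,\partial L_J)\}.
\]
\end{definition}

Thus a point disappears when its weight reaches $0$ or when it reaches $\partial L_J$, and colliding points merge, keeping the larger weight. These rules define a continuous surjection $(L_J\times[0,1])^n\to W_J$. Hence $W_J$ is compact, and this surjection is a quotient map. It follows that moving the points and changing their weights continuously are continuous operations. So is the map $W_{J'}\to W_J$, for $J\subset J'$, which discards the points outside $L^\circ_J$. We usually omit this last map from the notation. From the combs one sees that
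\[
Y=\{(X,x)\in W_J\times L_J : x\in\la X\ra\}
\]
is closed. So if $X'$ is close to $X$, then $\la X'\ra$ lies in a small neighborhood of $\la X\ra$.

\subsection{Framed curves}
A \emph{framed curve} is a triple $f=(c,v_2,v_3)$ of smooth maps $L\to\R^3$. The standard one, $\iota$, consists of the inclusion and the constant vectors $e_2,e_3$. A smooth map $g$ to $\R^3$, defined near the image of $c$, gives a framed curve $g_*f=(g\circ c,dg(v_2),dg(v_3))$.

\begin{definition}
Let $\M_J$ be the space of framed curves which agree with $\iota$ outside $L^\circ_J$ and satisfy $c(L_J^\circ)\subset J^\circ\times\R^2$, with the $C^\infty$ topology. We say that $f$ \emph{embeds} a subset $Z\subset L$ if $c|_Z$ is injective and $c',v_2,v_3$ are linearly independent at each point of $Z$.
\end{definition}

Two facts will be used throughout. The space $\M_J$ is convex. Also, for $f\in\M_J$, whether $f$ embeds $Z$ depends only on $Z\cap L_J^\circ$.

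The \emph{thickening} of $f$ is the map on the $\frac13$-neighborhood of $L$ in $\R^3$ given by
\[
\hat f(x+y_2e_2+y_3e_3)=c(x)+y_2v_2(x)+y_3v_3(x),\qquad x\in L.
\]
It satisfies $\hat f_*\iota=f$.

\begin{lemma}\label{Open}
The set $\mathcal R$ of pairs $(X,f)$ such that $f$ embeds $\la X\ra$ is open in $W_J\times\M_J$. For each compact subset of $\mathcal R$ there is a $\delta>0$ such that, for all $(X,f)$ in that subset, $\hat f$ is an embedding on the $\delta$-neighborhood of $\la X\ra$ in $\R^3$.
\end{lemma}

\begin{proof}
Let $(X,f)\in\mathcal R$. The map $\hat f$ is injective on the finite set $\la X\ra$ and has invertible derivative there. So it is an embedding on the closed $2r$-neighborhood of $\la X\ra$ for some small $r>0$. For $(X',f')$ near $(X,f)$, the map $\hat f'$ is an embedding on the same compact set, and this set contains the $r$-neighborhood of $\la X'\ra$. Both claims follow.
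\end{proof}

\section{The models}\label{Models}

\subsection{The punctured knot model}
For a closed set $U\subset J$, let $E_J(U)\subset\M_J$ consist of the curves which embed the part of $L$ with heights in $U$. When $m=1$, the space $E_J(J)$ is the space of framed long knots.

Choose open intervals $H_0,\dots,H_n$ with disjoint closures in $J^\circ$. For nonempty $S\subset\{0,\dots,n\}$ put $U_S=J\setminus\bigcup_{i\in S}H_i$. With $m=1$, the $n$th stage of the tower and its evaluation map are
\[
ev_n\colon E_J(J)\longrightarrow T_n=\holim_{S\neq\emptyset}E_J(U_S).
\]
This is the standard description \cite[Section 3]{Sinha}, from which the models in \cite{BCKS} are also derived.

Our conventions differ from the usual ones in inessential ways. We use a slab in place of a cube, and linear frames in place of orthonormal ones. Our punctured knots are also defined across the gaps $H_i$, with no embedding condition there. Forgetting these pieces is a homotopy equivalence, because it has convex fibers and a continuous section. To get a section, identify the open slab with $\R^3$, extend into each gap by Seeley's continuous extension operator for smooth functions on a half-line \cite{Seeley}, and cut off.

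\subsection{The weighted model}

\begin{definition}
For a closed subset $A\subset W_J$, let $\Gamma(A)$ be the space of continuous maps
\[
\phi\colon A\to\M_J,\quad X\mapsto\phi_X,\qquad\text{such that $\phi_X$ embeds $\la X\ra$ for all $X$,}
\]
with the compact-open topology. Write $\Gamma_J$, or $\Gamma_J^n$, for $\Gamma(W_J)$. For closed $U\subset J$, let $W_J(U)$ be the closed set of configurations whose points have heights in $U$, and put $\Gamma_J(U)=\Gamma(W_J(U))$. We regard $E_J(U)$ as a subspace of $\Gamma_J(U)$, consisting of constant maps.
\end{definition}

\begin{lemma}\label{Fibration}
For closed sets $A'\subset A$, restriction $\Gamma(A)\to\Gamma(A')$ is a Serre fibration.
\end{lemma}

\begin{proof}
A lifting problem over a disk $D$ is a map $D\times(A\times\{0\}\cup A'\times I)\to\M_J$. Dugundji's theorem \cite{Dugundji} says that a map from a closed subset of a metric space to a convex subset of a locally convex space extends over the whole space. So we obtain $F\colon D\times A\times I\to\M_J$. By Lemma~\ref{Open} and compactness of $D\times I$, the $X$ such that $F(d,X,s)$ embeds $\la X\ra$ for all $(d,s)$ form an open set $O\supset A'$. Choose a continuous $\chi\colon A\to I$ equal to $1$ on $A'$ and to $0$ outside $O$. Then $F(d,X,\chi(X)s)$ is a lift.
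\end{proof}

Let $g$ be a diffeomorphism of $\R^3$ which preserves each oriented strand of $L$ and its standard framing. It \emph{transports} curves and configurations by $f\mapsto(g_*f)\circ g^{-1}$ and $X\mapsto X\circ g^{-1}$, and it fixes $\iota$. Taking $g=h\times\mathrm{id}$ for an increasing diffeomorphism $h$ of $\R$, we get homeomorphisms $\Gamma_J(U)\cong\Gamma_{hJ}(hU)$.

Write $(J,U)\preceq(J',U')$ if $J\subset J'$ and $U'\cap J\subset U$. In this case, discarding the points outside $L_J^\circ$ induces a \emph{canonical map} of pairs
\[
(\Gamma_J(U),E_J(U))\longrightarrow(\Gamma_{J'}(U'),E_{J'}(U')).
\]

\begin{lemma}\label{Isotopy}
Let $U\subset J$ be a finite union of nondegenerate closed intervals, with $\partial J\subset U$. The canonical map is homotopic, as a map of pairs, to a homeomorphism of pairs in each of the following cases.
\begin{enumerate}
\item[(a)] $J'=J$, and $U'\supset\partial J$ is obtained by shrinking each component of $U$ to a nondegenerate subinterval.
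\item[(b)] $J'\supset J$ and $U'=U\cup(J'\setminus J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an isotopy $h_s$ of $\R$, starting at the identity, such that $(h_sJ,h_sU)\preceq(J',U')$ for all $s$, with equality at $s=1$. In (a) it shrinks the components, and in (b) it stretches the outer ones. Transport by $h_s$, followed by the canonical map, is the required homotopy.
\end{proof}

\subsection{Translation between the models}

\begin{proposition}\label{Comparison}
For $m=1$, both maps in
\[
\Gamma_J\longrightarrow\holim_{S\neq\emptyset}\Gamma_J(U_S)\longleftarrow\holim_{S\neq\emptyset}E_J(U_S)=T_n
\]
are weak equivalences.
\end{proposition}

\begin{proof}
Any $n$ points miss one of the $n+1$ gaps. So the closed sets $W_J(U_{\{i\}})$ cover $W_J$, and their intersections are the sets $W_J(U_S)$. It follows that $\Gamma_J=\lim_S\Gamma_J(U_S)$. For each $S$, the map
\[
\Gamma_J(U_S)\longrightarrow\lim_{S'\supsetneq S}\Gamma_J(U_{S'})=\Gamma\Big(\bigcup_{S'\supsetneq S}W_J(U_{S'})\Big)
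\]
is a fibration by Lemma~\ref{Fibration}. When these maps are fibrations, the limit maps to the homotopy limit by a weak equivalence \cite[Section 19.9]{Hirschhorn}. This deals with the first map.

For the second, we show that each inclusion $E_J(U_S)\subset\Gamma_J(U_S)$ is a weak equivalence. Take a map of pairs
\[
(D^k,\partial D^k)\to(\Gamma_J(U_S),E_J(U_S)),\qquad d\mapsto\phi^d,
\]
with $k\geq0$. We must deform it, as a map of pairs, into the subspace. Let $\delta$ be given by Lemma~\ref{Open} for the compact set of all $(X,\phi^d_X)$. Shrink the components of $U_S$ to length less than $\delta$, obtaining $V\supset\partial J$. By Lemma~\ref{Isotopy}(a), it suffices to find the deformation after restricting to $(\Gamma_J(V),E_J(V))$.

The set $V$ has $|S|-1\leq n$ components which miss $\partial J$. Let $C$ be the set of their midpoints. Define a contraction $\kappa_s$ of $W_J(V)$ in two steps. First move each point linearly, within its component of $V$, to $C\cup\partial J$. Then raise the weights of all points of $C$ linearly to $1$, which is allowed since $|C|\leq n$. The contraction ends at the characteristic function $1_C$.

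At all times $\la X\ra$ lies in the $\delta$-neighborhood of $\la\kappa_sX\ra$. Therefore $X\mapsto\phi^d_{\kappa_sX}$ is a path in $\Gamma_J(V)$. It is stationary for $d\in\partial D^k$, and it ends at the constant map with value $\phi^d_{1_C}$. This curve embeds $V$, since $V$ lies in the $\delta$-neighborhood of $\la1_C\ra$.
\end{proof}

Under these equivalences, $ev_n$ becomes the inclusion $E_J(J)\subset\Gamma_J$. The projection $T_n\to T_{n-1}$, which omits the last gap, becomes restriction to $W_J^{n-1}\subset W_J^n$.

\section{Multiplication and abelian group structure}\label{Multiplication}

\subsection{Stacking}\label{Stacking}
The increasing diffeomorphisms of $\R$ taking $J$ to $J'$ form a convex set. So transport identifies all the sets $\pi_0\Gamma_J$ with a single set $G_n(m)$. By the proof of Lemma~\ref{Isotopy}(b), the canonical maps $\Gamma_J\to\Gamma_{J'}$ induce the identity of this set.

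For $\phi\in\Gamma_{[a,b]}$ and $\psi\in\Gamma_{[b,c]}$, define $\phi\cdot\psi\in\Gamma_{[a,c]}$ by
\[
(\phi\cdot\psi)_X=\phi_X+\psi_X-\iota .
\]
This curve follows $\phi_X$ below height $b$ and $\psi_X$ above it. It embeds $\la X\ra$ because the two parts lie in disjoint open slabs. Stacking is associative and commutes with transport, and stacking with $\iota$ is the canonical map. Thus $G_n(m)$ is a monoid, and restriction $G_n(m)\to G_{n-1}(m)$ is a homomorphism.

We write $G_n=G_n(1)=\pi_0T_n$. On long knots stacking is connected sum, so $\pi_0(ev_n)$ is a homomorphism to $G_n$.

\subsection{Commutativity}

\begin{proposition}\label{Commutative}
The monoid $G_n$ is commutative.
\end{proposition}

\begin{proof}
Take $\phi\in\Gamma_{[0,1]}$ and $\psi\in\Gamma_{[2,3]}$, and put $J=[0,5]$. By Lemma~\ref{Open}, there is a $\delta$ such that $\hat\psi_X$ is an embedding on the $\delta$-neighborhood of $\la X\ra$ for all $X\in W_J$.

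For $0<\eps\leq1$ and $1\leq s\leq3$, conjugate $\phi$ by the similarity $x\mapsto\eps x+se_1$ of $\R^3$, leaving the lengths of the framing vectors unchanged. The result $\phi^s\in\Gamma_{[s,s+\eps]}$ represents the same element of $G_n$ as $\phi$, since the similarity can be deformed to the identity. By compactness of $W_I$, the underlying curves of the $\phi^s_X$ converge to the inclusion of $L$ as $\eps\to0$, uniformly in all variables. Fix $\eps$ so small that they are everywhere less than $\delta$ from the inclusion, and that the underlying curve of
\[
\theta^s_X=(\hat\psi_X)_*\phi^s_X
\]
is everywhere less than $1$ from that of $\psi_X$.

The curve $\theta^s_X$ agrees with $\psi_X$ outside $[s,s+\eps]\subset[1,4]$, so the second condition puts it in $\M_J$. By the first condition, $\phi^s_X$ embeds $\la X\ra$ into a region on which $\hat\psi_X$ is an embedding. Hence $s\mapsto\theta^s$ is a path in $\Gamma_J$. Finally, $\hat\psi_X$ is the identity at heights outside $(2,3)$, so $\theta^1=\phi^1\cdot\psi$ and $\theta^3=\psi\cdot\phi^3$.
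\end{proof}

\subsection{Group structure}
Inverses exist because, once a knot has been cut, anything tied in its first piece can be pulled off the loose end.

\begin{theorem}\label{Group}
The monoid $G_n$ is an abelian group.
\end{theorem}

\begin{proof}
Fix $\phi\in\Gamma_{[-1,0]}$, and let $J=[-2,1]$. We show that the map $\Gamma_I\to\Gamma_J$ given by $\psi\mapsto\phi\cdot\psi$ is a weak equivalence. Then multiplication by any element of $G_n$ is bijective, and the theorem follows from Proposition~\ref{Commutative}.

Choose the gaps $H_i$ in $I$. They determine punctured intervals $U_S\subset I$ and $U_S^+=[-2,0]\cup U_S\subset J$. Stacking with $\phi$ gives maps
\[
\ell_\phi\colon\Gamma_I(U_S)\to\Gamma_J(U_S^+),
\]
natural in $S$. By the first equivalence in Proposition~\ref{Comparison}, it suffices to show that each is a homotopy equivalence.

Let $V$ be obtained from $U_S^+$ by shrinking its first component to $[-2,-1]$. As $S$ is nonempty, $V$ still contains $\partial J$. So restriction $\Gamma_J(U_S^+)\to\Gamma_J(V)$ is a homotopy equivalence, by Lemma~\ref{Isotopy}(a). Configurations in $V$ have no points in $(-1,0)$. The composite of $\ell_\phi$ with restriction therefore sends $\psi$ to
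\[
X\longmapsto\phi_0+\psi_X-\iota,
\]
where $\phi_0$ is the value of $\phi$ at the empty configuration. For the same reason, this formula still defines an element of $\Gamma_J(V)$ if $\phi_0$ is replaced by any curve in $\M_{[-1,0]}$. Moving $\phi_0$ along a straight line to $\iota$ shows that $\ell_\phi\simeq\ell_\iota$. But $\ell_\iota$ is a homotopy equivalence by Lemma~\ref{Isotopy}(b).
\end{proof}

\section{Pure braids in the tower}\label{Braids}

Let $P_m\subset B_m$ be the pure braid group and the braid group. We write $[a,b]=aba^{-1}b^{-1}$, and define the lower central series by $\gamma_1P_m=P_m$ and $\gamma_nP_m=[\gamma_{n-1}P_m,P_m]$.

A pure braid is represented by a smooth loop $(b_1,\dots,b_m)$ of configurations in the plane, equal to $(z_1,\dots,z_m)$ outside $J$. It gives the curve $(t,z_k)\mapsto(t,b_k(t))$, which lies in $E_J(J)$ when framed by $e_2,e_3$. This is the blackboard framing. We obtain a homomorphism $\beta_n\colon P_m\to G_n(m)$.

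\begin{theorem}\label{Commutators}
The homomorphism $\beta_n$ is trivial on $\gamma_nP_m$.
\end{theorem}

\begin{proof}
We first find a representative of each Artin generator $A_{ij}$ which is standard unless there are points on both strands $i$ and $j$. In $A_{ij}$ the $j$th point travels along a lasso around $z_i$, say at heights in $[\frac13,\frac23]$, while the others stay fixed. Contract this loop in the complement of the $z_k$ with $k\neq i,j$. This gives a path $f_r$ in $\M_I$ from $f_0=\iota$ to $f_1=A_{ij}$. Each $f_r$ is a framed immersion, and its double points are between strands $i$ and $j$, at heights in $[\frac13,\frac23]$.

Choose a continuous $\rho\colon I\to I$ which is $0$ at the endpoints and $1$ on $[\frac13,\frac23]$. For $X\in W_I$ put
\[
r(X)=\min_{k\in\{i,j\}}\ \max_{t\in I}\ \rho(t)X(t,z_k),\qquad q_X=f_{r(X)}.
\]
If $r(X)<1$, then $\la X\ra$ misses the middle third of one of the two strands, so every $f_r$ embeds $\la X\ra$. Hence $X\mapsto f_{s+(1-s)r(X)}$ is a path in $\Gamma_I$ from $q$ to $A_{ij}$. So $q$ represents $\beta_n(A_{ij})$, and
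\begin{equation}\label{Two}
q_X=\iota\quad\text{unless $X$ has points on both strands $i$ and $j$ at heights in $(0,1)$.}
\end{equation}
When $n=1$ this says that $q=\iota$, which proves the theorem in that case.

Now let $n\geq2$ and $g\in\gamma_{n-1}P_m$. By induction there is a path from $g$ to $\iota$ in $\Gamma^{n-1}_{[1,2]}$. Lift it to a path in $\Gamma^n_{[1,2]}$ starting at $g$, using Lemma~\ref{Fibration}. The endpoint $p$ represents $\beta_n(g)$, and
\begin{equation}\label{All}
p_X=\iota\quad\text{unless $X$ has $n$ points at heights in $(1,2)$.}
\end{equation}

We slide $q$ past $p$, moving strands $i$ and $j$ one at a time. Let $u\colon\R^2\to[0,2]$ be smooth and constant near each $z_k$. Let $q^u\in\Gamma_{[0,3]}$ be the transport of $q$ by the shear $(t,y)\mapsto(t+u(y),y)$. Choose such a function $u_*$ with $u_*(z_i)=2$ and $u_*(z_j)=0$. Let $u$ run linearly from the constant $0$ to $u_*$, and then linearly from $u_*$ to the constant $2$. At every moment, $u(z_j)=0$ or $u(z_i)=2$.

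If $q^u_X\neq\iota$, then by \eqref{Two} the configuration $X$ has a point at a height in $(0,1)$ or in $(2,3)$. At most $n-1$ points remain, so $p_X=\iota$ by \eqref{All}. Thus for every $X\in W_{[0,3]}$ the curve
\[
p_X+q^u_X-\iota
\]
equals $p_X$ or $q^u_X$. In either case it lies in $\M_{[0,3]}$ and embeds $\la X\ra$. As $u$ varies we get a path in $\Gamma_{[0,3]}$ whose ends represent $\beta_n(A_{ij})\beta_n(g)$ and $\beta_n(g)\beta_n(A_{ij})$. The $A_{ij}$ generate $P_m$, so $\beta_n([g,h])=1$ for all $h\in P_m$.
\end{proof}

Identify isotopy classes of long knots with those of oriented closed knots, and write $\overline b$ for the closure of a braid $b$. For an unframed knot $K$, let $\nu_n(K)\in G_n$ be the value of $\pi_0(ev_n)$ on $K$ with its zero framing. This invariant is additive.

\begin{corollary}\label{Insertion}
Let $n\geq2$. If $b\in B_m$ closes to a knot and $g\in\gamma_nP_m$, then $\nu_n(\overline{gb})=\nu_n(\overline b)$.
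\end{corollary}

\begin{proof}
Let $K$ be a zero-framed long knot representing $\overline b$. An open ball around the $m$ parallel arcs just before $b$ gives an orientation-preserving embedding $e$ of $\R^3$ in the open slab, with $e^{-1}(K)=L$. We may assume that $K$ has the framing $e_*\iota$ there.

For $\phi\in\Gamma_I$ on $m$ strands, define $K[\phi]_X$ by replacing the arcs $e(L_I)$ of $K$ with $e_*\phi_{X'}$. Here $X'$ is the part of $X$ on these arcs, pulled back to $L_I$. The rest of $K$ avoids $e(I\times\R^2)$, so $K[\phi]_X$ embeds $\la X\ra$. Thus $\phi\mapsto K[\phi]$ is a continuous map to the weighted model for knots. By Theorem~\ref{Commutators}, the framed knots $K[g]$ and $K[\iota]=K$ have the same class in $G_n$. The knot $K[g]$ represents $\overline{gb}$. Its framing number is the exponent sum of $g$, which is zero since $n\geq2$.
\end{proof}

\section{The evaluation map is a finite-type invariant}\label{FiniteType}

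An invariant with values in an abelian group extends to singular knots by taking the alternating sum over all resolutions of the double points. It is \emph{of type $n-1$} if this extension vanishes on knots with $n$ double points. In the framed case, singular knots are framed immersions and their resolutions inherit the framing.

\subsection{From commutators to double points}
The next result is due to Stanford \cite{Stanford}. We include a proof.

\begin{proposition}\label{Stanford}
Let $\nu$ be an additive invariant of oriented knots with values in an abelian group. Suppose that $\nu(\overline{gb})=\nu(\overline b)$ for all $m$, all $b\in B_m$ closing to a knot, and all $g\in\gamma_nP_m$. Then $\nu$ is of type $n-1$.
\end{proposition}

\begin{proof}
Let $P=\bigcup_mP_m$, with strands added on the right, and let $\tau\colon P\to P$ be the shift induced by $\sigma_i\mapsto\sigma_{i+1}$. Put $\omega_m=\sigma_1\cdots\sigma_{m-1}$ and $F(p)=\nu(\overline{p\,\omega_m})$ for $p\in P_m$. Increasing $m$ is a Markov stabilization, so $F$ is well defined on $P$. Extend it linearly to $\Z P$. It has three properties.
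\begin{enumerate}
\item[(i)] $F(x(g-1)y)=0$ for $g\in\gamma_nP$ and $x,y\in\Z P$.
\item[(ii)] $F(xy)=F(y\,\tau(x))$ for $x,y\in\Z P$.
\item[(iii)] If $p\in P$ and $y$ is in the augmentation ideal, then $F((\tau^N(p)-1)y)=0$ for large $N$.
\end{enumerate}
Property (i) is the hypothesis, as $\gamma_nP$ is normal. For (ii), take $x,y\in P_{m-1}$. Then $xy\,\omega_m$ is conjugate to $y\,\omega_mx=y\,\tau(x)\omega_m$. For (iii), take $p\in P_m$ and $q\in P_N$. The braid
\[
\tau^N(p)\,q\,\omega_{N+m}=q\,\omega_N\,\tau^N(p)\,\sigma_N\,\sigma_{N+1}\cdots\sigma_{N+m-1}
\]
contains $\sigma_N$ just once, and its closure is $\overline{q\,\omega_N}\,\#\,\overline{p\,\omega_m}$. Thus $F((\tau^N(p)-1)q)=F(p)$ is independent of $q\in P_N$, which gives (iii).

Let $R(k,d)\subset\Z P$ be the span of the products
\begin{equation}\label{Product}
(p_1-1)\cdots(p_k-1)q,\qquad q\in P,\quad p_i\in\gamma_{d_i}P,\quad d_1+\dots+d_k\geq d.
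\end{equation}
Since $a(p-1)=(apa^{-1}-1)a$, the span is unchanged if we allow group elements before and between the factors. We claim that $F$ vanishes on $R(k,d)$ for all $k\geq1$ and $d\geq n$. If $k=1$ or $d\geq kn$, then some $d_i\geq n$ and (i) applies. We may therefore use induction upward on $k$ and, for fixed $k\geq2$, downward on $d$.

Write \eqref{Product} as $(p_1-1)y$, and let $p$ be any element of $\gamma_{d_1}P$. Expand $py-yp$ by moving $p$ past one factor of $y$ at a time, using
\[
pa-ap=([p,a]-1)ap\qquad(a\in P).
\]
Passing $p_i-1$ contributes an element of $R(k-1,d)$, because $[p,p_i]\in\gamma_{d_1+d_i}P$. Passing $q$ contributes an element of $R(k,d+1)$, because $[p,q]\in\gamma_{d_1+1}P$. By induction, $F(py)=F(yp)$. The shift preserves $\gamma_{d_1}P$, so we can alternate this equality with (ii):
\[
F((p_1-1)y)=F(y(\tau(p_1)-1))=F((\tau(p_1)-1)y)=\dots=F((\tau^N(p_1)-1)y).
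\]
As $k\geq2$, the last term is zero for large $N$ by (iii). This proves the claim.

Every singular knot is the closure of a singular braid \cite{Birman}. After conjugating, we may assume that this braid has the same permutation as $\omega_m$. Each double point resolves to $\sigma_i-\sigma_i^{-1}=(\sigma_i^2-1)\sigma_i^{-1}$. Moving all the other braid factors to the right, we write the alternating sum for $n$ double points as $(p_1-1)\cdots(p_n-1)q\,\omega_m$, with $p_i,q\in P_m$. The value of $\nu$ on it lies in $F(R(n,n))=0$.
\end{proof}

\subsection{Clasper moves}
A \emph{clasp} is a solid cylinder containing two arcs hooked together, one with both ends on the left face and one with both ends on the right face. Begin with a solid cylinder containing only its axis. Replace a tubular neighborhood of an arc by a clasp, and do so $n-1$ times in all, obtaining a cylinder with $n$ arcs. Suppose that a knot meets an embedded copy of this cylinder in exactly these arcs. A \emph{$C_n$-move} pushes another arc of the knot across the central disk of the cylinder. These are Habiro's moves, and they include those used in \cite[Section 6]{BCKS}.

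A $C_1$-move is a crossing change. For $n\geq2$ every arc has both ends on the same face. The arcs then meet the central disk algebraically zero times, so the move preserves the framing number.

\begin{lemma}\label{Moves}
An invariant $\nu$ of unframed knots of type $n-1$ is unchanged by $C_n$-moves.
\end{lemma}

\begin{proof}
Let the move take $K$ to $K'$. Each of the $n-1$ clasps consists of two hooked tubes. It can be opened by changing a set of crossings between the contents of one tube and those of the other. The move itself changes one more set of crossings. These $n$ sets are disjoint. Consider the alternating sum of $\nu$ over the $2^n$ ways to change some of them. Changing the crossings of each set one at a time expresses it as a signed sum of values on knots with $n$ double points, so it is zero.

An opened clasp can be pulled apart, leaving a gap in the tube which contains it. A tube with a gap releases the tube hooked to it, so the next clasp outward can also be pulled apart. Thus if any clasp is open, all the arcs can be isotoped off the central disk, and the move becomes an isotopy. All terms in the sum therefore cancel in pairs, except for $\pm(\nu(K)-\nu(K'))$.
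\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{Main}
For every $n\geq1$, stacking makes $\pi_0T_n$ an abelian group, compatibly with the projections in the tower. The invariant $\pi_0(ev_n)$ of framed long knots is additive under connected sum, invariant under $C_n$-moves, and of type $n-1$.
\end{theorem}

\begin{proof}
The group structure and additivity were established in Section~\ref{Multiplication}.

If $n=1$, every framed immersion in $\M_I$ is a constant element of $\Gamma_I$. A crossing change is then a path in $\Gamma_I$. So $\pi_0(ev_1)$ is invariant under $C_1$-moves, which means that it is of type $0$.

Let $n\geq2$. By Corollary~\ref{Insertion} and Proposition~\ref{Stanford}, $\nu_n$ is of type $n-1$. By Lemma~\ref{Moves} it is invariant under $C_n$-moves. A framed knot $K$ with framing number $\fr(K)$ is the connected sum of its zero-framed version and an unknot with framing $\fr(K)$. Hence
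\[
\pi_0(ev_n)(K)=\nu_n(K)+\fr(K)\,\alpha,
\]
where $\alpha\in G_n$ is the class of the $1$-framed unknot. The framing number is invariant under $C_n$-moves. It is of type $1$, since changing any negative crossing to a positive one adds $2$ to it. The theorem follows.
\end{proof}

\begin{corollary}
Theorem~\ref{Main} also holds for the tower of unframed long knots.
\end{corollary}

\begin{proof}
Omit $v_2,v_3$ from Sections~\ref{Configurations}, \ref{Models} and \ref{Stacking}. In Lemma~\ref{Open}, use $c$ and neighborhoods in $L$ in place of $\hat f$ and neighborhoods in $\R^3$. This identifies the components of the unframed $n$th stage with a monoid $G_n'$, and forgetting framings is a homomorphism $G_n\to G_n'$. The unframed invariant is the composite of $\nu_n$ with this homomorphism. For $n=1$ it is constant, as crossing changes again give paths. So it suffices to show that $G_n\to G_n'$ is onto.

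Let $X\mapsto c_X$ be a point of the unframed model. On the compact set $Y\subset W_I\times I$ of Section~\ref{Configurations}, the map $(X,x)\mapsto c_X'(x)$ takes values in $\R^3\setminus\{0\}$, and equals $e_1$ when $x\in\partial I$. Lowering to zero the weights of all points other than $x$ deforms $Y$ onto a copy of $I$, keeping $x$ fixed. Since $\R^3\setminus\{0\}$ is simply connected, our map is homotopic to the constant $e_1$, relative to $W_I\times\partial I$.

Carrying the normal frame $(e_2,e_3)$ along this homotopy gives continuous vector fields $v_2,v_3$ on $Y$. They are standard on $W_I\times\partial I$ and complete $c'_X(x)$ to a basis. Extend them to $W_I\times I$ by Tietze's theorem. Then approximate them uniformly by a continuous family of fields which are smooth in $x$ and standard near $\partial I$. For a close enough approximation, $X\mapsto(c_X,v_2,v_3)$ is a lift to $\Gamma_I$.
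\end{proof}

\end{document}
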